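\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\def\re{{\Re e\,}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\ee}{e}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coefficients at squarefree integers and the Shimura lift]
{Half-integral weight Fourier coefficients at squarefree integers and the zeros of the Shimura lift}
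\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be a Hecke eigenform of half-integral weight with Shimura lift $F$. We continue the Dirichlet series of its coefficients at squarefree integers, and the quadratic twists of this series, meromorphically to $\re s>\frac15$. Apart from the point $s=\frac14$, the poles of this family in $\re s\ge\frac14$ are exactly the zeros of $L(2s,F)$. Thus the family is holomorphic in $\re s>\frac14$ if and only if $L(s,F)$ satisfies the Riemann Hypothesis, and it is holomorphic in no larger half-plane.
\end{abstract}

\maketitle

\section{Introduction}

Restricting a Dirichlet series to squarefree integers tends to create poles. The simplest example is $\sum^\flat_{t\ge1}t^{-s}=\zeta(s)/\zeta(2s)$, where $\flat$ marks a sum over squarefree integers, and there the Euler product tells us where the poles can be. No such tool is available for the normalized coefficients $\lambda_\f(n)$ of a Hecke eigenform $\f$ of half-integral weight. Shimura's theory \cite{Sh} expresses $\lambda_\f(tr^2)$ in terms of $\lambda_\f(t)$, but it does not connect different squarefree $t$. It is therefore unclear how far the series $L^\flat_\f(s)=\sum^\flat_{t\ge1}\lambda_\f(t)t^{-s}$ can be continued, and what will stop it.

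Hulse, Kiral, Kuan and Lim \cite{HKKL} proved that $L_\f^\flat(s)$ is holomorphic in $\re s>\frac34$. Jiang, Lau, L\"u, Royer and Wu \cite[Theorem 1]{JLLRW} reached $\re s>\frac12$, and suggested that this is close to the limit of current methods. We know of no later extension. Both papers detect the condition $r^2\mid n$ by additive characters modulo $r^2$.

We shall continue $L^\flat_\f(s)$ and its quadratic twists to $\re s>\frac15$, and identify the obstruction to holomorphy as the zeros of $L(2s,F)$, where $F$ is the Shimura lift of $\f$. There are three steps.
\begin{itemize}
\item[(a)] The Hecke relation turns the condition $p^2\nmid n$ into a quadratic twist modulo $p$. This brings out the factor $1/L(2s,F)$ and leads to $\re s>\frac13$.
\item[(b)] The resulting sum of twists is expanded in double Dirichlet series $Z_k(s,w)$, with weights of size $k^{-1/2-4\re s}$. A bound of Lindel\"of strength for $Z_k$, on average over $k$, leads to $\re s>\frac15$.
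\item[(c)] As a function of $k$, the value $Z_k(s,\frac12+2s)$ correlates with the coefficients of a non-zero cusp form. So it does not vanish for all $k$, and the poles do occur.
\end{itemize}

Several of the tools are borrowed. Double Dirichlet series of quadratic twists, their correction factors, and their continuation by convexity come from Goldfeld and Hoffstein \cite{GH} and from Diaconu, Goldfeld and Hoffstein \cite{DGH}. For twists of half-integral weight forms such series were considered by Chinta, Hoffstein and Kontorovich, see \cite[Section 1.5]{HK}. The passage to squarefree integers was studied for moments of quadratic Dirichlet $L$-functions by Young \cite{Yo} and by Diaconu and Whitehead \cite{DW}. The first moment is the Eisenstein analogue of our problem, and the exponents $\frac13$ and $\frac14$ appear in Florea's work \cite{Fl} on it over function fields. The orthogonality used in (c) is of the kind found by Duke and Iwaniec \cite{DI}.

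\section{Main results}

Fix an integer $\ell\ge2$, and put $\kappa=\ell+\frac12$ and $\nu=\frac\ell2-\frac14$. We write a holomorphic cusp form $h$ of weight $\kappa$ as
\[
h(z)=\sum_{n\ge1}\lambda_h(n)n^{\nu}\ee(nz),\qquad \ee(z)=\ee^{2\pi\ic z}.
\]
Let $\f\neq0$ be a cusp form of weight $\kappa$ for $\Gamma_0(4)$ which is a complete Hecke eigenform, that is, an eigenform of $\mathsf T(p^2)$ for every prime $p$. Let $F$ be the associated newform of weight $2\ell$ and level $1$ or $2$. We normalize $L(s,F)$ so that its critical line is $\sigma=\frac12$, where $s=\sigma+\ic\tau$. For odd squarefree $q\ge1$ and $\sigma>1$, set
\[
\chi_q(n):=\leg{(-1)^\ell n}{q},\qquad
L^\flat_\f(s,q):=\sideset{}{^\flat}\sum_{t\ge1}\frac{\lambda_\f(t)\chi_q(t)}{t^s},
\]
so that $L^\flat_\f(s,1)=L_\f^\flat(s)$. Define $H_q(s)$ by
\begin{equation}\label{defH}
L^\flat_\f(s,q)=\frac{H_q(s)}{\zeta(4s)L(2s,F)}.
\end{equation}

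\begin{theorem}\label{T1}
For every odd squarefree $q$, the function $(4s-1)H_q(s)$ extends holomorphically to $\sigma>\frac15$, with polynomial growth in closed vertical strips. Moreover, for any $\vep>0$,
\begin{equation}\label{Hbound}
H_q(s)\ll_{\f,q,\vep}(|\tau|+1)^{\max(0,1-\sigma)+\vep}\qquad(\sigma\ge\tfrac13+\vep).
\end{equation}
In particular $L^\flat_\f(s,q)$ is meromorphic in $\sigma>\frac15$, and $L(2s,F)L^\flat_\f(s,q)$ is holomorphic in $\sigma\ge\frac14$.
\end{theorem}

The second theorem shows that the factor $L(2s,F)$ cannot be removed.

\begin{theorem}\label{T2}
Let $\frac14\le\re s_0<\frac12$ and $s_0\ne\frac14$. Then $H_q(s_0)\neq0$ for some odd squarefree $q$. Consequently, if $\rho\ne\frac12$ is a zero of $L(s,F)$ of multiplicity $m$ with $\re\rho\ge\frac12$, then some $L_\f^\flat(s,q)$ has a pole of order exactly $m$ at $s=\rho/2$.
\end{theorem}

\begin{corollary}\label{Cor}
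For $\frac14\le\theta<\frac12$ the following are equivalent.
\begin{itemize}
\item[(i)] $L(s,F)\neq0$ for $\sigma>2\theta$.
\item[(ii)] $L^\flat_\f(s,q)$ is holomorphic in $\sigma>\theta$ for every odd squarefree $q$.
\item[(iii)] For every odd squarefree $q$, every $V\in C_c^\infty(0,\infty)$ and every $\vep>0$,
\[
\sideset{}{^\flat}\sum_{t\ge1}\lambda_\f(t)\chi_q(t)V(t/x)\ll_{\f,q,V,\vep}x^{\theta+\vep}\qquad(x\ge1).
\]
\end{itemize}
For $\theta<\frac14$, both {\rm(ii)} and {\rm(iii)} are false.
\end{corollary}

\begin{remark}
Both theorems are unconditional, and the case $q=1$, $\sigma>\frac12$ of Theorem~\ref{T1} is \cite[Theorem 1]{JLLRW}. By \eqref{Hbound} and the classical zero-free region for $L(s,F)$, the bound $x^{1/2+\vep}$ obtained there for $\sum^\flat_{t\le x}(1-t/x)\lambda_\f(t)$ improves to $x^{1/2}\exp(-c\sqrt{\log x})$ with $c=c(\f)>0$.
\end{remark}

\begin{remark}
The exponent $\frac14$ is shown to be optimal for the family of twists, and $q$ in Theorem~\ref{T2} may depend on $\rho$. We expect the single series $L_\f^\flat(s)$ to have infinitely many poles on $\sigma=\frac14$, but we have not proved that it has any. Nor do we claim that $\frac15$ is the limit of meromorphic continuation.
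\end{remark}

From now on $p$ is an odd prime, and the letters $a,b,d,k,q$, with or without subscripts, denote odd squarefree positive integers. The small number $\vep>0$ and the constant $C>0$ may change from line to line. Implied constants may depend on $\vep$, $q$ and the forms involved, and they are locally uniform in the real parts of the complex variables.

\section{Half-integral weight cusp forms and their twists}\label{S3}

\subsection{Hecke relations}
For any non-zero cusp form $h$ of weight $\kappa$ and any level, the Rankin--Selberg method gives
\begin{equation}\label{msq}
\sum_{n\le y}|\lambda_h(n)|^2\sim c_h y,\qquad c_h>0.
\end{equation}
Write $\mathsf T(p^2)\f=\omega_pp^{\ell-1/2}\f$. For $Q\in\{4,16\}$, let $\cS_Q$ be the finite-dimensional space of cusp forms $h$ of weight $\kappa$ for $\Gamma_0(Q)$ having these eigenvalues at all odd primes. By \cite[Theorem 1.7]{Sh}, this means that
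\begin{equation}\label{hecke}
\lambda_h(p^2n)+\chi_p(n)p^{-1/2}\lambda_h(n)+\lambda_h(n/p^2)=\omega_p\lambda_h(n).
\end{equation}
For $\f$ itself we also have $\lambda_\f(4n)=\omega_2\lambda_\f(n)$ for some $\omega_2$. By the Shimura correspondence \cite{Sh,Ni}, $\omega_p$ is the normalized Hecke eigenvalue of $F$, and $2^{\ell-1/2}\omega_2$ is an eigenvalue of $U_2$ on the cusp forms of weight $2\ell$ for $\Gamma_0(2)$. Deligne's bound and newform theory give
\[
|\omega_p|\le2,\qquad|\omega_2|\le1.
\]

We use three standard operations, see \cite[Section 1]{Sh} and \cite[Section 3]{SS}.
\begin{itemize}
\item The Fricke involution $h^*(z):=(-\ic\sqrt Qz)^{-\kappa}h(-1/(Qz))$ preserves $\cS_Q$. For $\f^*$ we take $Q=4$.
\item The operator $U$ given by $\lambda_{Uh}(n)=\lambda_h(4n)$ preserves $\cS_4$. As $\lambda_h(n)\ll n^{1/2}$, we have $\|U^j\|\ll2^j$.
\item For $h\in\cS_4$ and $i\in\{0,1\}$, the part $h^{[i]}$ of $h$ supported on the $n$ with $2^i\,\|\,n$ lies in $\cS_{16}$.
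\end{itemize}
In particular
\begin{equation}\label{hv}
h_v:=\sum_{j\ge0}4^{-jv}U^j\f^*=(1-4^{-v}U)^{-1}\f^*
\end{equation}
is a non-zero element of $\cS_4$ for $\re v>\frac12$. It is holomorphic in $v$ and bounded on vertical lines.

\subsection{Local factors}
Let $\cT$ be the set of positive integers with squarefree odd part. Each $n\ge1$ is uniquely $tr^2$ with $t\in\cT$ and $r$ odd. Put $L_p(s)=(1-\omega_pp^{-s}+p^{-2s})^{-1}$, and define three functions of $x\in\{0,1,-1\}$ by
\begin{align*}
P_p(x;s)&:=L_p(2s)(1-xp^{-1/2-2s}),\\
A_p(x;s)&:=p^s(P_p(x;s)-x^2),\\
B_p(x;s)&:=x+p^{1/2-2s}P_p(x;s).
\end{align*}
We omit the arguments when they are clear. These functions span all functions of $x$, because
\begin{equation}\label{basis}
\begin{aligned}
1&=(1-\omega_pp^{-2s})P_p+p^{-1/2-2s}B_p,\\
x&=-p^{1/2-2s}P_p+B_p,\\
p^s(1-x^2)&=-\omega_pp^{-s}P_p+A_p+p^{-1/2-s}B_p.
\end{aligned}
\end{equation}
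For $h\in\cS_Q$ and $t\in\cT$, the recurrence \eqref{hecke} gives
\begin{equation}\label{euler}
\sum_{r\text{ odd}}\lambda_h(tr^2)r^{-2s}=\lambda_h(t)\prod_pP_p(\chi_p(t);s).
\end{equation}
Setting $\lambda_h^+(tr^2):=|\lambda_h(t)|$, we infer from \eqref{euler} and \eqref{msq} that
\begin{equation}\label{plus}
\lambda_h(tr^2)\ll r^\vep\lambda_h^+(tr^2),\qquad\sum_{n\le y}\lambda_h^+(n)^2\ll y.
\end{equation}

To a family $\phi=(\phi_p)$ of functions of $x$, called local factors, we attach the series
\[
D_h(s;\phi):=\sum_{t\in\cT}\frac{\lambda_h(t)}{t^s}\prod_p\phi_p(\chi_p(t)).
\]
It is linear in each $\phi_p$. Identities between such series are first obtained for large real parts, where all sums converge absolutely. For example,
\begin{equation}\label{LD}
L_\f^\flat(s,q)=(1-\omega_24^{-s})D_\f(s;\phi),\qquad\phi_p=x\ \ (p\mid q),\quad\phi_p=1\ \ (p\nmid q).
\end{equation}
For $(a,b)=1$, let $M_h(s;a,b)$ be the series with local factors $A_p$ for $p\mid a$, $B_p$ for $p\mid b$, and $P_p$ otherwise. By \eqref{euler}, replacing $P_p$ by $P_p-x^2$ restricts $\sum\lambda_h(n)n^{-s}$ to the multiples of $p$, and replacing $P_p$ by $x$ twists it by $\chi_p$. Hence
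\begin{equation}\label{Mexp}
M_h(s;a,b)=\sum_{b_1b_2=b}b_2^{1/2-2s}\sum_{n\ge1}\frac{\lambda_h(an)\chi_{b_1}(an)}{n^s}\qquad(\sigma>1).
\end{equation}

\subsection{The functional equation}
Put
\[
\gamma(s):=\Big(\frac{\sqrt Q}{2\pi}\Big)^{1-2s}\frac{\Gamma(1-s+\nu)}{\Gamma(s+\nu)}.
\]

\begin{lemma}\label{FE}
For $h\in\cS_Q$, the function $M_h(s;a,b)$ is entire, has polynomial growth in vertical strips, and satisfies
\begin{equation}\label{fe}
M_h(s;a,b)=\gamma(s)(ab)^{1/2-s}M_{h^*}(1-s;b,a).
\end{equation}
\end{lemma}

\begin{proof}
Let $d=ab$ and $Qjj'\equiv-1\pmod d$. As usual, $\epsilon_d$ is $1$ for $d\equiv1$ and $\ic$ for $d\equiv3\pmod4$. If $z=j/d+\ic y$, the matrix $\left(\begin{smallmatrix}*&j'\\Qj&d\end{smallmatrix}\right)\in\Gamma_0(Q)$ sends $-1/(Qz)$ to $j'/d+\ic/(Qd^2y)$. Since $Q$ is a square, the transformation law of $h^*$ gives
\[
h\Big(\frac jd+\ic y\Big)=\epsilon_d^{2\ell+1}\leg jd(d\sqrt Qy)^{-\kappa}\,h^*\Big(\frac{j'}d+\frac{\ic}{Qd^2y}\Big).
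\]
Taking Mellin transforms, we find that the additive twists are entire, of polynomial growth in vertical strips, and satisfy
\begin{equation}\label{additive}
\sum_n\frac{\lambda_h(n)\ee(jn/d)}{n^s}=\epsilon_d^{2\ell+1}\leg jd\gamma(s)d^{1-2s}\sum_n\frac{\lambda_{h^*}(n)\ee(j'n/d)}{n^{1-s}}
\end{equation}
in the sense of analytic continuation. The first two assertions follow by \eqref{Mexp}.

Let $c_a(n)$ be the Ramanujan sum. Multiply \eqref{additive} by $(\frac jb)$ and sum over the reduced classes $j$ modulo $d$. The two character sums are
\[
\sideset{}{^*}\sum_j\leg jb\ee\Big(\frac{jn}d\Big)=\epsilon_b\leg abc_a(n)\sqrt b\leg nb,\quad
\sideset{}{^*}\sum_j\leg ja\ee\Big(\frac{j'n}d\Big)=\epsilon_a\leg{-b}ac_b(n)\sqrt a\leg na.
\]
As $\epsilon_d=\epsilon_a\epsilon_b(\frac ab)(\frac ba)$ and $\epsilon_d^{2\ell}=(\frac{-1}{ab})^\ell$, we obtain
\begin{equation}\label{ram}
\sum_n\frac{\lambda_h(n)c_a(n)\sqrt b\,\chi_b(n)}{n^s}=\gamma(s)(ab)^{1-2s}\sum_n\frac{\lambda_{h^*}(n)c_b(n)\sqrt a\,\chi_a(n)}{n^{1-s}}.
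\end{equation}
The weight $c_p(n)$ has local factor $R_p(s):=p^{1-s}A_p(s)-P_p(s)$. So \eqref{ram} says that $D_h(s;\phi)=\gamma(s)D_{h^*}(1-s;\widehat\phi)$, where $\phi_p\mapsto\widehat\phi_p$ is given by
\[
P_p(s)\mapsto P_p(1-s),\qquad R_p(s)\mapsto p^{3/2-2s}x,\qquad x\mapsto p^{1/2-2s}R_p(1-s).
\]
By linearity, $A_p(s)\mapsto p^{1/2-s}B_p(1-s)$ and $B_p(s)\mapsto p^{1/2-s}A_p(1-s)$. This is \eqref{fe}.
\end{proof}

\subsection{Three known mean values}
Heath-Brown's quadratic large sieve \cite[Theorem 1]{HB}, applied separately for each power of $2$ in $t$, states that for any complex numbers $c_t$,
\begin{equation}\label{LS}
\sum_{k\le K}\Big|\sum_{t\in\cT,\,t\le N}c_t\chi_k(t)\Big|^2\ll(KN)^\vep(K+N)\sum_t|c_t|^2.
\end{equation}
Let $\mathscr L_t(w)=\prod_p(1-\chi_p(t)p^{-w})^{-1}$. Up to the Euler factor at $2$, this is $\zeta(w)$ or the $L$-function of a primitive quadratic character. We have
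\begin{equation}\label{fourth}
\sum_{t\in\cT,\,t\le N}|(w-1)\mathscr L_t(w)|^4\ll N^{1+\vep}|w|^C\quad(\re w\ge\tfrac12),\qquad
\sum_{t\in\cT,\,t\le N}|\lambda_\f(t)|^4\ll N^{1+\vep}.
\end{equation}
The first bound follows from \cite[Theorem 2]{HB}. The second is a standard consequence of Waldspurger's theorem \cite{Wa} and \eqref{LS}. For odd squarefree $t$ it is recorded in \cite[Lemma 3.1]{DS}, which covers every cusp form of weight $\kappa$ whose level is a power of $2$. To cover all $t\in\cT$, apply that lemma also to the form of level $8$ with coefficients $\lambda_\f(2n)$, and use $|\omega_2|\le1$.

\section{A preparation}\label{S4}

The following mean square bound is proved in Section~\ref{S7}. Sums over $a,b$ are always over coprime pairs.

\begin{lemma}\label{MS}
For $h\in\cS_Q$, $X\ge1$ and $\sigma\ge\frac12$,
\[
\sum_{ab\le X}|M_h(s;a,b)|^2\ll X^{1+\vep}(|\tau|+1)^{2\max(0,1-\sigma)+\vep}.
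\]
By linearity, this is uniform for $h$ in a bounded subset of $\cS_Q$.
\end{lemma}

Together with \eqref{fe} and Stirling's formula, it gives
\begin{equation}\label{MSleft}
\sum_{ab\le X}|M_h(s;a,b)|^2\ll X^{2-2\sigma+\vep}(|\tau|+1)^{2\max(1-\sigma,1-2\sigma)+\vep}\qquad(\sigma\le\tfrac12).
\end{equation}
Hence the double Dirichlet series
\begin{equation}\label{defZ}
Z_k(s,w):=\sum_{(d,k)=1}\frac{M_\f(s;1,dk)}{d^w}
\end{equation}
converges absolutely, and is holomorphic of polynomial growth, in
\[
\Omega_0:=\{(s,w):\re w>\max(1,\tfrac32-\sigma)\}.
\]
Its local factors are $B_p$ for $p\mid k$, and $J_p:=P_p+p^{-w}B_p$ for $p\nmid k$.

For the rest of this section take $w=\frac12+2s$. The first two identities in \eqref{basis} then become
\begin{equation}\label{key}
1=(1-\omega_pp^{-2s})J_p+\omega_pp^{-1/2-4s}B_p,\qquad x=-p^{1/2-2s}J_p+(1+p^{-4s})B_p.
\end{equation}
The gain is that the coefficient of $B_p$ in the expansion of $1$ has dropped from $p^{-1/2-2s}$ to $\omega_pp^{-1/2-4s}$.

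For $b\mid q$, let $G(s;q,b):=\zeta(4s)L(2s,F)D_\f(s;\phi)$, where $\phi_p$ is $B_p$ for $p\mid b$, is $J_p$ for $p\mid(q/b)$, and is $1$ for $p\nmid q$. Inserting the first identity of \eqref{key} at every $p\nmid q$, we get
\begin{equation}\label{G}
G(s;q,b)=\sum_{(k,q)=1}\frac{\omega_k}{k^{1/2+4s}}E_{kq}(s)Z_{kb}(s,\tfrac12+2s),
\end{equation}
where
\[
\omega_k:=\prod_{p\mid k}\omega_p\ll k^\vep,\qquad E_k(s):=\zeta(4s)L(2s,F)\prod_{p\nmid k}(1-\omega_pp^{-2s}).
\]
With $Y=p^{-2s}$, the Euler factor of $E_k$ at $p\nmid k$ is
\[
\frac{1-\omega_pY}{(1-Y^2)(1-\omega_pY+Y^2)}=1+O(|Y|^3).
\]
Thus $E_k(s)$ is holomorphic and $\ll k^\vep$ for $\sigma>\frac16$. Since $|\omega_p|<p^{1/2}$ for $p\ge5$, we also have
\begin{equation}\label{Enonzero}
E_k(s)\ne0\qquad(3\mid k,\ \sigma\ge\tfrac14).
\end{equation}

\begin{remark}\label{span}
By \eqref{key} and the definitions, each of the pairs $(1,x)$ and $(J_p,B_p)$ is a linear transform of the other. Also $1-\omega_24^{-s}\ne0$ for $\sigma>0$. In view of \eqref{LD}, the functions $H_b(s)$ with $b\mid q$ are therefore linear combinations of the $G(s;q,b)$ with $b\mid q$, and conversely. The coefficients are holomorphic and bounded in $\sigma>\frac16$.
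\end{remark}

Absolute convergence alone now gives part of Theorem~\ref{T1}.

\begin{proposition}\label{third}
The function $H_q(s)$ is holomorphic in $\sigma>\frac13$ and satisfies \eqref{Hbound}. The identity \eqref{G} holds in this half-plane.
\end{proposition}

\begin{proof}
Insert \eqref{defZ} in \eqref{G} and group the terms by the value of $dkb$. The double series is majorized by $\sum_kk^{-1/2-2\sigma+\vep}|M_\f(s;1,k)|$. By Cauchy's inequality, Lemma~\ref{MS} and \eqref{MSleft}, the terms with $K\le k<2K$ contribute
\[
\ll K^{\max(1/2-2\sigma,\,1-3\sigma)+\vep}(|\tau|+1)^{\max(0,1-\sigma)+\vep}.
\]
The sum over $K=1,2,4,\dots$ converges for $\sigma>\frac13$, and Remark~\ref{span} applies.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

To pass $\sigma=\frac13$ we must continue $Z_k$ beyond $\Omega_0$. We use the dual variables
\[
v=1-s,\qquad u=s+w-\tfrac12.
\]
When $\re u>1$ and $\re v>1$, the functional equation \eqref{fe} with $Q=4$ gives
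\begin{equation}\label{dual}
Z_k(s,w)=\gamma(s)k^{1/2-s}Z_k^*(v,u),\qquad Z_k^*(v,u):=\sum_{(d,k)=1}\sum_{n\ge1}\frac{\lambda_{\f^*}(kdn)}{d^un^v}.
\end{equation}
Write $T=1+|\Im m\,s|+|\Im m\,w|$.

\begin{proposition}\label{lindelof}
The functions $(w-1)Z_k(s,w)$ and $(w-1)Z_k^*(v,u)$ extend holomorphically to
\[
\Omega:=\{(s,w):\sigma<\tfrac12,\ \ \sigma+\re w>1,\ \ \sigma+2\,\re w>2\}.
\]
In this domain, for $K\ge1$,
\[
\sum_{k\le K}|(w-1)Z_k(s,w)|^2\ll K^{2-2\sigma+\vep}T^C.
\]
On compact subsets of $\Omega$ we also have $\sum_{k\le K}|(w-1)Z_k^*(v,u)|^2\ll K^{1+\vep}$.
\end{proposition}

\begin{proof}
Let $\bZ(s,w)$ be the vector $((w-1)Z_k(s,w))_{k\le K}$, and let $\|\cdot\|$ be the Euclidean norm. We bound $\bZ$ in two regions and then interpolate.

\smallskip
\emph{Step 1: the region $\Omega_1=\{\sigma>1,\ \re w>\frac12\}$.}
If $\sigma$ and $\re w$ are at least $\frac12+\delta$, where $\delta>0$, then
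\[
(1-xp^{-w})J_p=1+O(p^{-1-2\delta}),\qquad B_p-xJ_p\ll p^{-1/2}.
\]
Writing $B_p=xJ_p+(B_p-xJ_p)$ at each $p\mid k$, we obtain
\begin{equation}\label{primal}
Z_k(s,w)=\sum_{k_1k_2=k}\ \sum_{t\in\cT}\frac{\lambda_\f(t)\chi_{k_1}(t)}{t^s}\mathscr L_t(w)\beta_{k_2}(t),
\end{equation}
where, with $x=\chi_p(t)$ in the factor at $p$,
\[
\beta_{k_2}(t):=\prod_{p\mid k_2}(1-xp^{-w})(B_p-xJ_p)\prod_{p\nmid k_2}(1-xp^{-w})J_p.
\]
This product is holomorphic and $\ll k_2^{-1/2+\vep}$ for $\sigma,\re w>\frac12$, and it does not depend on $k_1$.

Consider the part of $\bZ$ coming from $N\le t<2N$, or from a subinterval of this range. Apply Cauchy's inequality to the divisors $k_2$ of $k$, then \eqref{LS} to the sum over $k_1$, and then Cauchy's inequality and \eqref{fourth} to the sum over $t$. For $\sigma,\re w>\frac12$, the squared norm of this part is
\[
\ll(KN)^\vep(K+N)N^{-2\sigma}\sum_{t<2N}|\lambda_\f(t)(w-1)\mathscr L_t(w)|^2\ll(KN)^\vep(K+N)N^{1-2\sigma}T^C.
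\]
Let $\bZ'$ and $\bZ''$ be the parts with $t\le K$ and $t>K$. It follows that they are holomorphic in the regions below, with
\begin{equation}\label{B1}
\begin{aligned}
\|\bZ'\|&\ll K^{1/2+\vep}T^C&&(\sigma>\tfrac12,\ \re w>\tfrac12),\\
\|\bZ''\|&\ll K^{\vep}T^C&&(\sigma>1,\ \re w>\tfrac12).
\end{aligned}
\end{equation}
In particular $\bZ=\bZ'+\bZ''$ extends to $\Omega_1$.

\smallskip
\emph{Step 2: the region $\Omega_2=\{\sigma<0,\ \sigma+\re w>1\}$.}
Here we may assume $\re v\ge1+\delta$ and $\re u\ge\frac12+\delta$. We have $Z_k^*(v,u)=D_{\f^*}(v;\phi)$, with $\phi_p=A_p(v)$ for $p\mid k$ and $\phi_p=P_p(v)+p^{-u}A_p(v)$ for $p\nmid k$. We rewrite this as a series in the variable $u$.

If $t=4^j2^it'$ with $i\in\{0,1\}$ and $t'$ odd, then
\[
t^{-v}=4^{-jv}\,2^{i(u-v)}(2^it')^{-u}\prod_{p\mid t'}p^{u-v}.
\]
With $h_v$ as in \eqref{hv}, it follows that
\begin{equation}\label{switch}
Z_k^*(v,u)=\sum_{i=0,1}2^{i(u-v)}D_{h_v^{[i]}}(u;\psi),
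\end{equation}
where $\psi_p(\pm1)=\phi_p(\pm1)$ and $\psi_p(0)=p^{u-v}\phi_p(0)$. Explicitly,
\begin{align*}
\psi_p(\pm1)&=1+O(p^{-3/2-\delta}),&\psi_p(0)&=(1+p^{u-v})L_p(2v)&&(p\nmid k),\\
\psi_p(\pm1)&=O(p^{-1}),&\psi_p(0)&=p^uL_p(2v)&&(p\mid k).
\end{align*}
So the coordinates of $\psi_p$ in the basis $1,\,x,\,p^u(1-x^2)$ are $(1,0,0)+O(p^{-1-\delta})$ for $p\nmid k$, and $O(1)$ for $p\mid k$. By \eqref{basis}, the same holds in the basis $P_p(u),A_p(u),B_p(u)$. Expanding the product over $p$, we get for $h=h_v^{[i]}$ and $0<\vep\le\delta/2$,
\[
D_h(u;\psi)=\sum_{a,b}\vartheta_k(a,b)M_h(u;a,b),\qquad\vartheta_k(a,b)\ll k^\vep\Big(\frac{(ab,k)}{ab}\Big)^{1+\vep},
\]
where $\vartheta_k(a,b)$ is holomorphic in $(u,v)$. The rearrangement is absolutely convergent for $\re u>1$. By Lemma~\ref{MS} the right side converges locally uniformly for $\re u>\frac12$, so $Z_k^*$ and $Z_k$ extend to $\Omega_2$.

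We have $\sum_{a,b}|\vartheta_k(a,b)|\ll k^{2\vep}$ and $\sum_{k\le K}(ab,k)\ll K(ab)^{\vep/2}$. Cauchy's inequality and Lemma~\ref{MS} therefore give
\[
\sum_{k\le K}|D_h(u;\psi)|^2\ll K^{1+4\vep}\sum_{a,b}\frac{|M_h(u;a,b)|^2}{(ab)^{1+\vep/2}}\ll K^{1+4\vep}T^C.
\]
By \eqref{switch} and \eqref{dual}, we conclude that in $\Omega_2$
\begin{equation}\label{B2}
\sum_{k\le K}|Z_k^*(v,u)|^2\ll K^{1+\vep}T^C,\qquad\|\bZ\|\ll K^{1-\sigma+\vep}T^C.
\end{equation}

\smallskip
\emph{Step 3: interpolation.}
We now know that $\bZ$ is holomorphic, of polynomial growth, in the connected tube $\Omega_0\cup\Omega_1\cup\Omega_2$. Fix real numbers $\tau_1,\tau_2$, and put
\[
T_0=1+|\tau_1|+|\tau_2|,\qquad g(s,w)=\exp\big((s-\ic\tau_1)^2+(w-\ic\tau_2)^2\big).
\]
For $y_1,y_2>0$ define
\[
S(y_1,y_2):=\frac1{(2\pi\ic)^2}\int_{(\alpha)}\int_{(\beta)}\bZ(s,w)g(s,w)y_1^sy_2^w\dd w\dd s.
\]
By Cauchy's theorem this does not depend on the real point $(\alpha,\beta)$ of the tube. We claim that
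\begin{equation}\label{claim}
\|S(y_1,y_2)\|\ll y_1^\alpha y_2^\beta K^{1-\alpha+\vep}T_0^C
\end{equation}
for every real point $(\alpha,\beta)$ of $\Omega$. For $\alpha<0$ this follows from \eqref{B2}.

Let $0\le\alpha<\frac12$, and take a small $\eta>0$ with $\alpha+2\beta>2+3\eta$. Follow the ray from $(-\eta,1+2\eta)\in\Omega_2$ through $(\alpha,\beta)$ to the points $(\frac12+\eta,\beta')$ and $(1+\eta,\beta'')$. The quantity $\sigma+2\,\re w$ increases along this ray, so $\beta',\beta''>\frac12$. Computing $S$ in $\Omega_1$, we may write $S=S'+S''$ according to $\bZ=\bZ'+\bZ''$. Moving the contours separately, we get from \eqref{B1} and \eqref{B2}
\[
\|S'\|\ll y_1^{1/2+\eta}y_2^{\beta'}K^{1/2+\eta}T_0^C,\qquad
\|S''\|\ll y_1^{1+\eta}y_2^{\beta''}K^{\eta}T_0^C,
\]
\[
\|S\|\ll y_1^{-\eta}y_2^{1+2\eta}K^{1+3\eta}T_0^C.
\]
In each of these three bounds, the exponents of $y_1$ and $K$ add up to $1+2\eta$. At any given $(y_1,y_2)$ we have $\|S\|\le2\|S'\|$ or $\|S\|\le2\|S''\|$, so $\|S\|$ obeys one of the first two bounds. A weighted geometric mean of that bound and the third one is \eqref{claim} with $\vep=2\eta$.

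Now apply \eqref{claim} at the four points $(\sigma\pm\vep,\re w\pm\vep)$. It shows that
\[
\int_0^\infty\!\!\int_0^\infty S(y_1,y_2)y_1^{-s-1}y_2^{-w-1}\dd y_1\dd y_2
\]
converges locally uniformly in $\Omega$ and has norm $\ll K^{1-\sigma+2\vep}T_0^C$. By Mellin inversion it equals $\bZ g$ on $\Omega\cap(\Omega_0\cup\Omega_2)$. This continues $\bZ$ to $\Omega$. Taking $\tau_1,\tau_2$ to be the imaginary parts of $s,w$ gives the first bound of the proposition.

For $\sigma<0$ the assertions about $Z^*_k$ were proved in Step 2. For $-\nu<\sigma<\frac12$ they follow from \eqref{dual} by dyadic summation, since $\gamma(s)\neq0$ there.
\end{proof}

We can now prove Theorem~\ref{T1}. If $\frac15<\sigma<\frac12$ and $w=\frac12+2s$, then $(s,w)\in\Omega$ and $w-1=\frac12(4s-1)$. Multiply \eqref{G} by $4s-1$. By Cauchy's inequality and Proposition~\ref{lindelof}, the terms with $K\le k<2K$ contribute, in absolute value,
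\[
\ll K^{-1/2-4\sigma+\vep}\cdot K^{1/2}\cdot K^{1-\sigma}(|\tau|+1)^C=K^{1-5\sigma+\vep}(|\tau|+1)^C.
\]
So the series converges absolutely and locally uniformly in $\frac15<\sigma<\frac12$, and has polynomial growth. This strip overlaps the half-plane of Proposition~\ref{third}, and Remark~\ref{span} gives the continuation of $(4s-1)H_q(s)$. The last assertion of the theorem holds because $(4s-1)\zeta(4s)$ has no zero in $\sigma\ge\frac14$. \qed

\section{Proofs of Theorem \ref{T2} and Corollary \ref{Cor}}\label{S6}

Put $W(y)=\exp(-\log^2y)$. We need an orthogonality estimate, which is proved in Section~\ref{S8}.

\begin{lemma}\label{RS}
Let $h_1,h_2$ be cusp forms of weight $\kappa$ for $\Gamma_0(N)$, where $4\mid N$. Let $m_1,m_2$ be positive integers whose product is not a square. Then, for all $K>0$,
\[
\sum_{n\ge1}\lambda_{h_1}(m_1n)\overline{\lambda_{h_2}(m_2n)}W(n/K)\ll_{h_1,h_2}(m_1m_2)^CK^{3/4}.
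\]
\end{lemma}

Let $s_0$ be as in Theorem~\ref{T2}, put $w_0=\frac12+2s_0\neq1$, and suppose that $H_q(s_0)=0$ for every $q$. We derive a contradiction.

\subsection{Reduction to the double series}
By Remark~\ref{span}, every $G(s_0;q,b)$ vanishes. For $b\mid q$, M\"obius inversion of \eqref{G} gives
\[
E_q(s_0)Z_b(s_0,w_0)=\sum_{(k,q)=1}\frac{\mu(k)\omega_k}{k^{1/2+4s_0}}G(s_0;kq,kb)=0.
\]
The double sum involved converges absolutely, by the estimate at the end of Section~\ref{S5}. Taking $q=\mathrm{lcm}(3,b)$ and using \eqref{Enonzero}, we see that $Z_b(s_0,w_0)=0$ for every $b$. As $\gamma(s_0)\ne0$, this means that
\begin{equation}\label{vanish}
Z_k^*(1-s_0,3s_0)=0\qquad\text{for every }k.
\end{equation}
We shall move along the complex line
\[
(v,u)=(1-s_0+\xi,\ 3s_0+\xi),\qquad\text{that is,}\qquad(s,w)=(s_0-\xi,\ w_0+2\xi).
\]
There is a $\delta>0$ such that $(s,w)\in\Omega$, and hence $\re u,\re v>\frac12$, whenever $\re\xi>-\delta$.

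\subsection{The diagonal terms}
In the series \eqref{dual} for $Z_k^*$, the terms in which $dn$ is a square are those with $kdn=4^jkr^2$ and $r$ odd. They make up the terms $t=4^jk$ of the series $D_{\f^*}(v;\phi)$ in Step 2 above. So their sum is $\lambda_{h_v}(k)\Pi_k(\xi)$, where
\[
\Pi_k(\xi):=\prod_pL_p(2v)\prod_{p\nmid k}\big(1+\varrho_p(\chi_p(k))\big),
\]
\[
\varrho_p(x):=-xp^{-1/2-2v}+p^{-u-v}(\omega_p-xp^{-1/2}-p^{-2v}).
\]
The function $\Pi_k$ is holomorphic for $\re\xi>-\delta$, and locally bounded uniformly in $k$. At $\xi=0$ we have $\re v>\frac12$ and $\re(u+v)\ge\frac32$, so
\begin{equation}\label{rho}
|\varrho_p(x)|\le p^{-3/2}(3+p^{-1/2}+p^{-1})<4p^{-3/2}<1.
\end{equation}

Let $h:=h_{1-s_0}$. This is a non-zero form of level $4$, so it has a non-zero coefficient of odd index by \cite[Lemma 7]{SS}. Applying \eqref{msq} to $h^{[0]}$, and then \eqref{plus}, we find that $\sum_k|\lambda_h(k)|^2/k$ diverges.

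Choose $p_0$ with $\prod_{p>p_0}(1+4p^{-3/2})\le\frac32$. Sort the integers $k$ into finitely many classes according to the values $\chi_p(k)$ for $p\le p_0$. For one such class $\cK$ we have
\begin{equation}\label{diverge}
\sum_{k\in\cK}\frac{|\lambda_h(k)|^2}k=\infty.
\end{equation}
By \eqref{rho}, there is a constant $\Pi\neq0$ such that
\begin{equation}\label{Pi}
|\Pi_k(0)/\Pi-1|\le\tfrac12\qquad(k\in\cK).
\end{equation}

\subsection{The remaining terms}
We show that there is an $\eta>0$ such that, if $m=dn$ is not a square and $K\ge1$,
\begin{equation}\label{off}
\sum_{k\in\cK,\ (k,d)=1}\lambda_{\f^*}(km)\overline{\lambda_h(k)}W(k/K)\ll m^CK^{1-\eta}.
\end{equation}
Let $\tilde h$ be the part of $h$ supported on the odd integers at which the $\chi_p$, $p\le p_0$, take the values defining $\cK$. It is a linear combination of twists of $h$ by real characters, so it is a cusp form for some $\Gamma_0(N)$. In \eqref{off} we may replace $h$ by $\tilde h$ and sum over all positive integers $l$ coprime to $d$, with the weight $\sum_{r^2\mid l}\mu(r)$. Only odd $r$ contribute.

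By \eqref{plus} and Cauchy's inequality, the terms with $r>K^{2\eta}$ give
\[
\ll\sum_{r>K^{2\eta}}\sum_{j\ge1}(mjr^2)^\vep\lambda^+_{\f^*}(mj)\lambda_h^+(j)W(jr^2/K)\ll mK^{1-2\eta+\vep}.
\]
For $r\le K^{2\eta}$, detect $(l,d)=1$ by a sum of $\mu(d_1)$ over $d_1\mid(l,d)$. Then apply Lemma~\ref{RS} with $m_2=\mathrm{lcm}(d_1,r^2)$, $m_1=mm_2$, and $K/m_2$ in place of $K$. These terms give $\ll(mK^\eta)^CK^{3/4}$. This proves \eqref{off} for small $\eta$.

\subsection{The contradiction}
For $K\ge1$ and $\re\xi>-\delta$, set
\[
\Psi_K(\xi):=(w-1)\sum_{k\in\cK}\overline{\lambda_h(k)}\big\{Z_k^*(v,u)-\lambda_{h_v}(k)\Pi_k(\xi)\big\}W(k/K).
\]
By Proposition~\ref{lindelof}, \eqref{msq} and Cauchy's inequality, $\Psi_K$ is holomorphic and $\ll K^{1+\vep}$ on compact sets. Fix a large real number $\xi_1$. On the disc $|\xi-\xi_1|\le1$, the expression in braces is the part of the series \eqref{dual} in which $dn$ is not a square, and \eqref{off} gives $\Psi_K(\xi)\ll K^{1-\eta}$.

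Apply Hadamard's three circles theorem with centre $\xi_1$ and radii $1$, $\xi_1$ and $\xi_1+\delta/2$. Since $\vep$ is arbitrary, we get $\Psi_K(0)\ll K^{1-\eta'}$ for some $\eta'>0$. By \eqref{vanish}, \eqref{Pi} and $w_0\ne1$, it follows that
\[
\sum_{k\in\cK}|\lambda_h(k)|^2W(k/K)\ll|\Psi_K(0)|\ll K^{1-\eta'}\qquad(K\ge1).
\]
This contradicts \eqref{diverge}, and proves the first assertion of Theorem~\ref{T2}. The second follows from \eqref{defH} with $s_0=\rho/2$, because $\re\rho<1$ and $\zeta(2\rho)$ is finite and non-zero. \qed

\subsection{Proof of Corollary \ref{Cor}}
Assume (i). By the Borel--Carath\'eodory theorem, $1/L(2s,F)$ has polynomial growth in $\sigma\ge\theta+\vep$. By Theorem~\ref{T1}, $L^\flat_\f(s,q)$ is holomorphic and of polynomial growth there. Mellin inversion and a shift of contour give (iii).

Assume (iii). Integrating the sum against $x^{-s-1}$ over $x>0$ continues the product $L_\f^\flat(s,q)\int_0^\infty V(y)y^{s-1}\dd y$ holomorphically to $\sigma>\theta$. The integral can be made non-zero at any given $s$ by the choice of $V$, so (ii) holds. This implication is valid for every real $\theta$.

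Theorem~\ref{T2} shows that (ii) implies (i). It also shows that (ii) fails for $\theta<\frac14$, since $L(s,F)$ has infinitely many zeros with real part at least $\frac12$. \qed

\section{Proof of Lemma \ref{MS}}\label{S7}

If $\sigma>1$, then \eqref{Mexp} and Cauchy's inequality give $|M_h(s;a,b)|^2\ll\sum_n|\lambda_h(an)|^2n^{-1-\vep}$ for small $\vep$. By \eqref{msq},
\[
\sum_{ab\le X}|M_h(s;a,b)|^2\ll X^{1+\vep}\sum_{a\le X}\sum_{n\ge1}\frac{|\lambda_h(an)|^2}{(an)^{1+\vep}}\ll X^{1+\vep}.
\]
By the Phragm\'en--Lindel\"of principle for the vector $(M_h(s;a,b))_{ab\le X}$, it remains to treat $\sigma=\frac12$. After a dyadic subdivision, it is enough to show that
\begin{equation}\label{goal}
\sum_{a\le A}\sum_{b\le B}|M_h(s;a,b)|^2\ll(ABT)^{1+\vep},\qquad T=|\tau|+1.
\end{equation}

Let $M_h^N(s';a,b)$ be the part of \eqref{Mexp}, at the point $s'$, with $nb_2^2\le N$. Suppose $\re s'\ge\frac12$. Write $n=tr^2$ with $t\in\cT$ and $r$ odd. Apply Cauchy's inequality to the divisors $b_2$ of $b$, and to $r$ with the weights $1/r$. Then apply \eqref{LS} to the sum over $b_1$. By \eqref{plus} this yields
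\begin{equation}\label{trunc}
\begin{aligned}
\sum_{a\le A}\sum_{b\le B}|M_h^N(s';a,b)|^2&\ll(ABN)^\vep(B+N)\sum_{a\le A}\sum_{t\le N}\frac{\lambda_h^+(at)^2}t\\
&\ll(ABN)^\vep A(B+N).
\end{aligned}
\end{equation}

The residue theorem and \eqref{fe} give
\[
M_h(s;a,b)=\frac1{2\pi\ic}\int_{(1)}\Big\{(BT)^\xi M_h(s+\xi;a,b)+\Lambda(\xi)M_{h^*}(1-s+\xi;b,a)\Big\}\ee^{\xi^2}\frac{\dd\xi}\xi,
\]
where, by Stirling's formula,
\[
\Lambda(\xi):=\gamma(s-\xi)(ab)^{1/2-s+\xi}(BT)^{-\xi}\ll\big(AT(1+|\xi|)^2\big)^{\re\xi}\qquad(\re\xi>0).
\]
Moving the contour far to the right, we may truncate the first series at $N=BT(ABT)^\vep$ and the second at $N=AT(ABT)^\vep$, with an error $O(1)$. For the truncated series we move the contour to $\re\xi=\vep$. We then apply \eqref{trunc} to the first, and \eqref{trunc} with $(h^*,B,A)$ in place of $(h,A,B)$ to the second. Each contributes $\ll(ABT)^{1+\vep}$ to the left side of \eqref{goal}. \qed

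\section{Proof of Lemma \ref{RS}}\label{S8}

We use the Rankin--Selberg method with crude bounds in the level. Put $R=4Nm_1m_2$, and for $i=1,2$ let
\[
g_i(z):=\sum_{n\ge1}\lambda_{h_i}(m_in)n^\nu\ee(nz)=m_i^{-\nu-1}\sum_{j\,(\mathrm{mod}\,m_i)}h_i\Big(\frac{z+j}{m_i}\Big).
\]
By \cite[Proposition 1.5]{Sh}, $g_i$ is a cusp form for $\Gamma_0(R)$ with character $(\frac{4m_i}{\cdot})$. Writing $y=\Im m\,z$, we see from the last expression that $y^{\kappa/2}g_i(z)\ll R^{1/2}$. The function $\Phi(z)=y^\kappa g_1(z)\overline{g_2(z)}$ transforms under $\Gamma_0(R)$ by the character $\psi=(\frac{4m_1m_2}{\cdot})$ modulo $R$, which is real, even and non-principal.

Let $\mathscr D(s)=\sum_n\lambda_{h_1}(m_1n)\overline{\lambda_{h_2}(m_2n)}n^{-s}$, and let $\mathscr H$ be the upper half-plane with its hyperbolic measure $\mu_{\mathscr H}$. For $\sigma>1$, unfolding gives
\begin{equation}\label{unfold}
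2L(2s,\psi)\frac{\Gamma(s+\kappa-1)}{(4\pi)^{s+\kappa-1}}\mathscr D(s)=\int_{\Gamma_0(R)\backslash\mathscr H}\Phi(z)\mathscr E(z,s)\dd\mu_{\mathscr H}(z),
\end{equation}
where
\[
\mathscr E(z,s):=\sum_{(j_1,j_2)\in\mathbb Z^2\smallsetminus\{0\}}\frac{\psi(j_2)y^s}{|Rj_1z+j_2|^{2s}}.
\]
The partial sums of $\psi$ are at most $R$ in absolute value. By partial summation, the sum over $j_2$ with $j_1\ne0$ fixed is therefore $\ll R|s|y^\sigma(R|j_1|y)^{-2\sigma}$. Hence $\mathscr E(z,s)$ is holomorphic for $\sigma>\frac12$, and
\[
\mathscr E(z,s)\ll R|s|(y^2+y^{-2})\qquad(\tfrac34\le\sigma\le2).
\]

A fundamental domain for $\Gamma_0(R)$ consists of at most $R^2$ translates $\alpha\mathscr F$ of the standard domain $\mathscr F$, where $\alpha\in SL_2(\mathbb Z)$ has bottom row $O(R)$. If $z=\alpha z'$ with $z'\in\mathscr F$ and $y'=\Im m\,z'$, then $y+y^{-1}\ll R^2y'$. The transform of $g_i$ by $\alpha$ has an expansion in $\ee(nz'/(4R))$ with $n\ge1$, since $g_i^4$ is a cusp form of integral weight and trivial character for $\Gamma_0(R)$. By Hecke's argument and the bound for $y^{\kappa/2}g_i$, its coefficients are $\ll R^{1/2}n^{\kappa/2}$. Thus $\Phi(z)\ll R^C\ee^{-y'/R}$.

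It follows that the right side of \eqref{unfold} is holomorphic and $\ll R^C|s|$ for $\frac34\le\sigma\le2$. As $1/L(2s,\psi)\ll1$ there, we get $\mathscr D(s)\ll R^C\ee^{2|\tau|}$. The Mellin transform of $W$ is $\sqrt\pi\,\ee^{s^2/4}$, so the sum in the lemma equals
\[
\frac{\sqrt\pi}{2\pi\ic}\int_{(3/4)}\mathscr D(s)K^s\ee^{s^2/4}\dd s\ll R^CK^{3/4}.
\]
This proves Lemma~\ref{RS}. \qed

\begin{thebibliography}{99}

\bibitem{DS}
S. Das \& A. Sarkar,
\textit{Statistics of fundamental Fourier coefficients of cusp forms},
preprint (2026), arXiv:2611.30687.

\bibitem{DGH}
A. Diaconu, D. Goldfeld \& J. Hoffstein,
\textit{Multiple Dirichlet series and moments of zeta and $L$-functions},
Compositio Math. {\bf 139} (2003), 297--360.

\bibitem{DW}
A. Diaconu \& I. Whitehead,
\textit{On the third moment of $L(\frac12,\chi_d)$ II: the number field case},
J. Eur. Math. Soc. {\bf 23} (2021), 2051--2070.

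\bibitem{DI}
W. Duke \& H. Iwaniec,
\textit{Bilinear forms in the Fourier coefficients of half-integral weight cusp forms and sums over primes},
Math. Ann. {\bf 286} (1990), 783--802.

\bibitem{Fl}
A. Florea,
\textit{Improving the error term in the mean value of $L(\frac12,\chi)$ in the hyperelliptic ensemble},
IMRN (2017), 6119--6148.

\bibitem{GH}
D. Goldfeld \& J. Hoffstein,
\textit{Eisenstein series of $\frac12$-integral weight and the mean value of real Dirichlet $L$-series},
Invent. Math. {\bf 80} (1985), 185--208.

\bibitem{HB}
D. R. Heath-Brown,
\textit{A mean value estimate for real character sums},
Acta Arith. {\bf 72} (1995), 235--275.

\bibitem{HK}
J. Hoffstein \& A. Kontorovich,
\textit{The first non-vanishing quadratic twist of an automorphic $L$-series},
preprint (2010), arXiv:1008.0839.

\bibitem{HKKL}
T. A. Hulse, E. M. Kiral, C. I. Kuan \& L.-M. Lim,
\textit{The sign of Fourier coefficients of half-integral weight cusp forms},
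Int. J. Number Theory {\bf 8} (2012), 749--762.

\bibitem{JLLRW}
Y.-J. Jiang, Y.-K. Lau, G.-S. L\"u, E. Royer \& J. Wu,
\textit{On Fourier coefficients of modular forms of half integral weight at squarefree integers},
arXiv:1602.08924 (2016).

\bibitem{Ni}
S. Niwa,
\textit{Modular forms of half integral weight and the integral of certain theta-functions},
Nagoya Math. J. {\bf 56} (1975), 147--161.

\bibitem{SS}
J.-P. Serre \& H. M. Stark,
\textit{Modular forms of weight $1/2$},
in: Modular functions of one variable VI, Lecture Notes in Math. {\bf 627}, Springer, 1977, 27--67.

\bibitem{Sh}
G. Shimura,
\textit{On modular forms of half integral weight},
Ann. of Math. {\bf 97} (1973), 440--481.

\bibitem{Wa}
J.-L. Waldspurger,
\textit{Sur les coefficients de Fourier des formes modulaires de poids demi-entier},
J. Math. Pures Appl. {\bf 60} (1981), 375--484.

\bibitem{Yo}
M. P. Young,
\textit{The first moment of quadratic Dirichlet $L$-functions},
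Acta Arith. {\bf 138} (2009), 73--99.

\end{thebibliography}
\end{document}
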